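\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\bf Sharp Yamada--Watanabe conditions for stochastic differential equations with reflection and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study normally reflected stochastic differential equations with Lipschitz drift and diagonal diffusion coefficients $\sigma^i(t,x_i)$. Without a boundary, such equations are pathwise unique when the $\sigma^i$ are $\frac12$-H\"older continuous. We show that this theorem of Yamada and Watanabe fails in every bounded smooth domain of dimension $d\ge2$, and we find its exact replacement among the moduli $r\log^a(1/r)$. Pathwise uniqueness holds for all coefficients with this modulus if and only if $a\le\frac32$ when $d=2$, and if and only if $a\le\frac12$ when $d\ge3$. Above these values even uniqueness in law can fail. The applications include an explicit time-homogeneous square-root counterexample in a disc, a classification of half-spaces, and the sharp exponent for monotone drifts when $d\ge3$.
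\end{abstract}

\noindent AMS Subject Classification (2020): 60H10, 60J60

\noindent Keywords: Yamada--Watanabe theorem; reflected diffusion; pathwise uniqueness; uniqueness in law

\section{Introduction}

In \cite{YW}, Yamada and Watanabe proved pathwise uniqueness for systems of stochastic differential equations (SDEs) with Lipschitz drift in which the noise coefficient of each coordinate is a $\frac12$-H\"older function of that coordinate alone. The diagonal form matters. For a full matrix with modulus of continuity $\rho$, the condition in \cite{WY} is $\int_{0+}r\rho(r)^{-2}\dd r=\infty$; see \cite{Sw,WY} for counterexamples. For equations with normal reflection and Lipschitz coefficients, \cite{Ta} treated convex domains and \cite{LS,Sa} treated more general ones; \cite{HMY} extended uniqueness to Osgood-type conditions, which allow the modulus $r\log^{1/2}(1/r)$. On a half-line one can use the local time method of \cite{LG}, see for instance \cite{MOT}. In the opposite direction, pathwise uniqueness fails for some reflected equations with a H\"older continuous full matrix \cite{BB08}, and for some oblique reflections in a quadrant \cite{BB24}. These results do not tell whether the diagonal theorem of \cite{YW} survives normal reflection in dimension $d\ge2$. As far as we know, this was undecided even for a disc.

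The equation studied here is
\begin{equation}\label{eq}
\dd X^i_t=b^i(t,X_t)\dd t+\sigma^i(t,X^i_t)\dd W^i_t+n_i(X_t)\dd L_t,\qquad i=1,\dots,d,
\end{equation}
where $D\subset\R^d$ is a bounded $C^\infty$ domain or a half-space, $n$ is its inward unit normal, and $W$ is a Brownian motion on a filtered probability space satisfying the usual conditions. A solution is a continuous adapted pair $(X,L)$ such that $X_t\in\bar D$, $L_0=0$, and $L$ is nondecreasing and grows only when $X_t\in\partial D$.

We answer the question in the negative for every bounded smooth domain, and determine how much of the theorem remains. Put
\[
\rho_a(r)=r\log^a(e+1/r),\qquad a_2=\tfrac32,\qquad a_d=\tfrac12\quad(d\ge3).
\]
By Theorems \ref{uni} and \ref{non} below, in such a domain \eqref{eq} is pathwise unique for all bounded Lipschitz $b$ and all bounded $\sigma^i$ with modulus $\rho_a$ \emph{if and only if} $a\le a_d$. Thus the diagonal form gains one full logarithm in the plane over the conditions of \cite{HMY,WY}, and gains nothing on this scale when $d\ge3$.

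The exponent $\frac32$ arises as follows. Diagonal noise does not increase the mean of a weighted $\ell^1$ distance between two solutions. Reflection on a line of slope $p$ does not increase $|z_1|+|p||z_2|$, but this norm degenerates as $p\to0$. We round it off at slopes of order $\eta$, keeping it exactly compatible with the reflection. If $\Lambda$ is the Lipschitz constant of $\sigma$ at the scale considered, the noise then produces a growth rate $\eta^2\Lambda^2$, while the drift and the curvature produce $\eta^{-1}$. The best $\eta$ gives $\Lambda^{2/3}$, and our planar example attains this rate up to lower order factors.

Several devices are borrowed. Norms adapted to the directions of reflection go back to Dupuis and Ishii \cite{DI91,DI93}, and logarithmic test functions are standard for non-Lipschitz equations, see e.g.\ \cite{FZ}. Our examples have a deterministic solution along which the noise vanishes, as in \cite{Gi,WY}. They consist of stages accumulating at the initial time, as in \cite{De}. All of them are degenerate, and we do not decide the uniformly elliptic case.

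Section 2 contains the uniqueness theorem, and Section 3 shows that its exponents are optimal. Section 4 deals with $\frac12$-H\"older coefficients in planar domains and half-spaces, and with monotone drifts.

We write $c,C$ for positive constants that may change from line to line, and set $\sgn0=0$. Two facts from \cite{LS,Sa} will be used. For each continuous path starting in $\bar D$ the Skorokhod problem has a unique solution, which depends continuously on the path for locally uniform convergence. Also, \eqref{eq} has a unique strong solution when the coefficients are bounded and Lipschitz in space.

\section{Pathwise uniqueness}

Our hypotheses are the following, where $K>0$ and $a\ge0$.
\begin{description}
\item[(H1)] $b$ and $\sigma^i$ are bounded and Borel, and $|b(t,x)-b(t,y)|\le K|x-y|$ for $t\ge0$, $x,y\in\bar D$.
\item[(H2$_a$)] $|\sigma^i(t,r)-\sigma^i(t,s)|\le K\rho_a(|r-s|)$ for $t\ge0$, $r,s\in\R$ and $1\le i\le d$.
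\end{description}
For every $a$, they imply that $\sigma^i(t,\cdot)$ is H\"older continuous of each order less than one, uniformly in $t$.

\begin{thm}\label{uni}
Assume {\bf(H1)} and {\bf(H2$_a$)}. Then \eqref{eq} is pathwise unique in each of the following cases:\\
(1) $a\le\frac12$;\\
(2) $D$ is a bounded smooth domain in $\R^2$ and $a\le\frac32$.
\end{thm}

\begin{rem}
Part (1) does not use the diagonal form and is essentially known, see \cite{HMY}. Its short proof is included for completeness. The new assertion is (2).
\end{rem}

\subsection{Proof of Theorem \ref{uni}}

We begin with the norm. For $0<\eta\le1$, $|p|\le2$ and $z\in\R^2$, set $\kappa=\eta^2$, $\mu=|p|+\eta$ and
\begin{gather*}
G=\tfrac12\Big(p^2+\sqrt{p^4+4\kappa^2(1+p^2)}\Big),\qquad q=G+\kappa^2,\\
R(p,z)=\sqrt{\kappa^2z_1^2+qz_2^2},\qquad N(p,z)=|z_1|+R(p,z).
\end{gather*}
We write $\partial_i=\partial/\partial z_i$ and $\nabla=(\partial_1,\partial_2)$. Any derivative of $N$ involving $\partial_i$ is defined to be zero on $\{z_i=0\}$.

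\begin{lem}\label{norm}
The following bounds hold with absolute constants.\\
(i) $c\eta|z|\le N$ and $|\nabla N|\le C$.\\
(ii) $|\partial_pN|\le CN/\mu$, $|\partial_p^2N|\le CN/\mu^2$ and $|\partial_p\partial_1N|\le C|\partial_1N|/\mu$.\\
(iii) $0\le z_i^2\partial_i^2N\le\min\{\eta^2N,\,C|z_i|\}$ for $i=1,2$.\\
(iv) If $A\ge0$ and $z_2-pz_1\le Az_1^2$, then $\partial_2N-p\,\partial_1N\le CAN/\eta$.
\end{lem}

\begin{proof}
The polynomial $Q=p^4+4\kappa^2(1+p^2)$ satisfies $c\mu^4\le Q\le C\mu^4$, $|Q'|\le C\mu^3$ and $|Q''|\le C\mu^2$. Hence $c\mu^2\le q\le C\mu^2$, $|q'|\le C\mu$ and $|q''|\le C$. Assertions (i)--(iii) now follow from
\begin{gather*}
\partial_1N=\sgn z_1+\frac{\kappa^2z_1}R,\qquad \partial_2N=\frac{qz_2}R,\qquad
\partial_pR=\frac{q'z_2^2}{2R},\qquad \partial_p^2R=\frac{q''z_2^2}{2R}-\frac{(\partial_pR)^2}R,\\
z_i^2\partial_i^2N=\frac{(\kappa^2z_1^2)(qz_2^2)}{R^3}\le\min\{\kappa|z_1|,\sqrt q\,|z_2|\}.
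\end{gather*}

In (iv), if $z_1=0$ then $z_2\le0$ and the left side is nonpositive. Otherwise the left side equals $\sgn(z_1)F(z_2/z_1)$, where
\[
F(s)=\frac{qs-p\kappa^2}{\sqrt{\kappa^2+qs^2}}-p,\qquad F'(s)=\frac{q\kappa^2(1+ps)}{(\kappa^2+qs^2)^{3/2}}.
\]
Since $G^2=p^2G+\kappa^2(1+p^2)=\kappa^2+qp^2$, we have $F(p)=0$. Therefore, on every line parallel to $(-p,1)$, the norm $N(p,\cdot)$ is minimal at the point which is a multiple of $(1,p)$. By convexity, $(s-p)F(s)\ge0$.

If $|s-p|\le\eta$, then $\kappa^2+qs^2\ge c\mu^4$, as one sees by treating $|p|\le2\eta$ and $|p|>2\eta$ separately. So $|F'|\le C$ on this interval. Since $|F|\le C$ everywhere, we get $|F(s)|\le C|s-p|/\eta$ for all $s$. Thus
\[
\sgn(z_1)F(z_2/z_1)\le \frac{C(z_2-pz_1)^+}{\eta|z_1|}\le \frac{CA|z_1|}{\eta}\le \frac{CAN}{\eta}.\qedhere
\]
\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{uni}.}}

\emph{Step (i): localization.} Let $(X,L)$ and $(Y,\tilde L)$ be solutions driven by the same $W$ with $X_0=Y_0$. Put
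\[
Z=X-Y,\qquad s_i=\sigma^i(t,X^i_t)-\sigma^i(t,Y^i_t),\qquad \tau=\inf\{t:Z_t\ne0\}.
\]
Suppose that $\PP(\tau<\infty)>0$. Choose $x_*$ in the support of the law of $X_\tau$ on $\{\tau<\infty\}$, and a small neighbourhood $O$ of $x_*$. Condition on $\{\tau<\infty,X_\tau\in O\}$ and shift time by $\tau$. Only the uniform bounds on the coefficients will be used, so we may assume that $\tau=0$ and $X_0\in O$ a.s. For small $h>0$, let
\[
S_h=\inf\{t:t+L_t+\tilde L_t+|X_t-X_0|+|Y_t-X_0|\ge h\}>0.
\]
It suffices to prove, with $C$ independent of $h$, that
\begin{equation}\label{goal}
\PP(Z_S\ne0)\le Ch\qquad\text{for every stopping time }S\le S_h.
\end{equation}
Indeed, taking $S=S_h\wedge\inf\{t:|Z_t|\ge\ep\}$ and letting $\ep\downarrow0$ gives $\PP(\sup_{t\le S_h}|Z_t|>0)\le Ch$. This probability is one because $\tau=0$, a contradiction for small $h$.

From now on $\delta>0$ is small and $\eta=1/\log(1/\delta)$.

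\emph{Step (ii): proof of (1).} We have $\ip{x-y}{n(x)}\le C|x-y|^2$ for $x\in\partial D$ and $y\in\bar D$. Distinguishing $|Z^i|\ge\delta^2$ from $|Z^i|<\delta^2$, we also have $s_i^2\le C\eta^{-1}(\delta^2+|Z|^2)$. It\^o's formula yields
\[
\E\log(1+|Z_S|^2/\delta^2)\le Ch/\eta.
\]
Multiplying by $\eta$ and letting $\delta\downarrow0$, we obtain \eqref{goal} from Fatou's lemma.

\emph{Step (iii): proof of (2).} Suppose first that $x_*\in\partial D$. After permuting the coordinates and changing their signs, $D$ coincides near $x_*$ with $\{x_2>g(x_1)\}$, where $g$ is smooth and $|g'|\le2$. We take $O$ and $h$ so small that $X$ and $Y$ stay in this chart until $S_h$. The process $p_t=g'(X^1_t)$ satisfies
\[
\dd p=\gamma\,\dd W^1+\dd A,\qquad |\gamma|\le C,\qquad |\dd A|\le C(\dd t+\dd L).
\]
If $x_*\in D$, take $p\equiv1$ instead; the boundary terms below are then absent.

For $N_t=N(p_t,Z_t)$ we claim that
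\begin{align}
\dd N={}&(s_1\partial_1N+\gamma\partial_pN)\dd W^1+s_2\partial_2N\,\dd W^2+\dd V\nonumber\\
&+\Big(\tfrac12\gamma^2\partial_p^2N+\gamma s_1\partial_p\partial_1N+\tfrac12\sum_{i}s_i^2\partial_i^2N\Big)\dd t,\label{ito}
\end{align}
where
\[
\dd V=\partial_pN\,\dd A+\big\langle\nabla N,\,(b(t,X)-b(t,Y))\dd t+n(X)\dd L-n(Y)\dd\tilde L\big\rangle.
\]
To see this, apply It\^o's formula to $N^\ep=\sqrt{z_1^2+\ep^2}+\sqrt{R^2+\ep^2}$. For fixed $\eta$, the first derivatives of $N^\ep$, as well as $\partial_p^2N^\ep$ and $\partial_p\partial_1N^\ep$, converge pointwise and locally boundedly to those of $N$. Since $0\le\partial_i^2N^\ep\le C/|z_i|$ and $s_i^2\le C|Z^i|$, the same is true of $s_i^2\partial_i^2N^\ep$. Dominated convergence gives \eqref{ito}.

If $X\in\partial D$, then $Z^2\le g(X^1)-g(Y^1)\le pZ^1+C|Z^1|^2$, and $n(X)$ is the unit vector in the direction $(-p,1)$. By Lemma \ref{norm}(iv), $\ip{\nabla N}{n(X)}\le CN/\eta$. If $Y\in\partial D$, the same assertion applies to $-Z$. As $\nabla N$ is odd and $|g'(Y^1)-p|\le C|Z^1|$, it gives $-\ip{\nabla N}{n(Y)}\le CN/\eta$. Together with Lemma \ref{norm}(i) and (ii), this yields
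\[
\dd V\le C\eta^{-1}N(\dd t+\dd L+\dd\tilde L).
\]
Next, $s_i^2\le K^2|Z^i|^2\log^3(e+1/|Z^i|)$. By Lemma \ref{norm}(iii), the term $s_i^2\partial_i^2N$ is at most $C\eta^2\eta^{-3}N$ if $|Z^i|\ge\delta^2$, and at most $C\delta$ otherwise. Finally, put $\alpha=|s_1\partial_1N|/(\delta+N)$. Lemma \ref{norm}(ii) gives
\[
\frac{\frac12\gamma^2\partial_p^2N+\gamma s_1\partial_p\partial_1N}{\delta+N}
-\frac{(s_1\partial_1N+\gamma\partial_pN)^2}{2(\delta+N)^2}
\le\frac{C\gamma^2}{\mu^2}+\frac{C|\gamma|\alpha}{\mu}-\frac{\alpha^2}4\le\frac{C\gamma^2}{\mu^2}.
\]
Applying It\^o's formula to $\log(\delta+N_t)$, we arrive at
\begin{equation}\label{logN}
\E\log(1+N_S/\delta)\le \frac{Ch}\eta+C\,\E\int_0^S\frac{\gamma^2}{(|p|+\eta)^2}\dd t.
\end{equation}
Let $u''(p)=(|p|+\eta)^{-2}$ and $u'(0)=0$, so that $|u'|\le1/\eta$. The last expectation equals
\[
2\,\E\Big(u(p_S)-u(p_0)-\int_0^Su'(p)\dd A\Big)\le Ch/\eta.
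\]
Hence $\eta\,\E\log(1+c\eta|Z_S|/\delta)\le Ch$. Letting $\delta\downarrow0$ proves \eqref{goal}. \qed

\section{Non-uniqueness in law}

We now show that both exponents in Theorem \ref{uni} are optimal in each bounded smooth domain.

\begin{thm}\label{non}
Suppose that one of the following holds:\\
(1) $D$ is a bounded smooth domain in $\R^2$ and $a>\frac32$;\\
(2) the normal at some point of $\partial D$ has at least three nonzero coordinates, and $a>\frac12$.\\
Then there exist $b,\sigma$ satisfying {\bf(H1)} and {\bf(H2$_a$)}, and $x_*\in\partial D$, such that \eqref{eq} has two solutions starting from $x_*$ with different laws. In particular, pathwise uniqueness fails.
\end{thm}

\begin{rem}
Every bounded smooth domain of dimension $d\ge3$ has a point as in (2), namely a minimizer of $x_1+\dots+x_d$ on $\bar D$.
\end{rem}

\subsection{Proof of Theorem \ref{non}}

By an \emph{$a$-ladder} we mean the following data, given for all large integers $k$: a duration $T_k$, coefficients $(b_k,\sigma_k)$ on $[0,T_k]$, a point $o_k\in\partial D$, and a nonempty compact set $B_k\subset\bar D\setminus\{o_k\}$. They are required to satisfy:
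\begin{description}
\item[(L1)] $\sum_kT_k<\infty$, the points $o_k$ converge, and $\sup_{x\in B_k}|x-o_k|\to0$.
\item[(L2)] The $b_k$ are bounded and Lipschitz in space, uniformly in $k$ and $t$. Each $\sigma_k^i(t,\cdot)$ has Lipschitz constant at most $Ck^a$, and $|\sigma^i_k|\le Ce^{-ck}$.
\item[(L3)] Let $X$ solve \eqref{eq} with coefficients $(b_k,\sigma_k)$. If $X_0=o_{k+1}$, then $X_{T_k}=o_k$. If $X_0$ is any point of $B_{k+1}$, then $\PP(X_{T_k}\notin B_k)\le\delta_k$, where $\sum_k\delta_k<\infty$.
\end{description}
The theorem rests on two lemmas.

\begin{lem}\label{two}
In case (1) of Theorem \ref{non} there is an $a$-ladder.
\end{lem}

\begin{lem}\label{three}
In case (2) of Theorem \ref{non} there is an $a$-ladder.
\end{lem}

We postpone their proofs and first deduce the theorem. Fix $k_0$ with $\sum_{k\ge k_0}\delta_k\le\frac12$, and put $t_k=\sum_{j\ge k}T_j$ and $x_*=\lim o_k$. For $k\ge k_0$, use the coefficients $(b_k,\sigma_k)$, shifted in time, on $[t_{k+1},t_k)$. At all other times let $b$ and $\sigma$ vanish. Then {\bf(H1)} holds. So does {\bf(H2$_a$)}, because
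\[
\min\{k^ar,e^{-ck}\}\le C\rho_a(r),\qquad r>0.
\]
Here one uses the first term when $r\le e^{-ck}$ and the second otherwise.

Let $X^{(j)}$ be the solution started at time $t_j$ from a point of $B_j$, extended as a constant to $[0,t_j]$. By {\bf(L3)} and the Markov property, $\PP(X^{(j)}_{t_{k_0}}\in B_{k_0})\ge\frac12$. The process $X^{(j)}$ is the image under the Skorokhod map of
\[
w^{(j)}_t=X^{(j)}_0+\int_{t_j}^{t\vee t_j}b(s,X^{(j)}_s)\dd s+\int_{t_j}^{t\vee t_j}\sigma(s,X^{(j)}_s)\dd W_s,
\]
where $\sigma$ is the diagonal matrix with entries $\sigma^i$. Since the coefficients are bounded, the laws of $(w^{(j)},W)$ are tight. The Skorokhod map is continuous and the coefficients are continuous in space, so the usual martingale identification shows that every weak limit gives a solution $X$ of \eqref{eq} with $X_0=x_*$. As $B_{k_0}$ is closed, $\PP(X_{t_{k_0}}\in B_{k_0})\ge\frac12$.

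Starting instead from the points $o_j$, we obtain a solution from $x_*$ which equals $o_{k_0}\notin B_{k_0}$ at time $t_{k_0}$. The two laws differ. Since pathwise uniqueness implies uniqueness in law by the argument of \cite{YW}, the theorem follows. \qed

\subsection{Proofs of Lemma \ref{two} and Lemma \ref{three}}

In both proofs $k$ is large, constants do not depend on $k$, and
\[
\Lambda=k^a,\qquad m=m_k=(\log k)^2,\qquad \phi(u)=(u(1-u))^+.
\]

\noindent{\bf\emph{Proof of Lemma \ref{two}.}}

Translate a lowest point of $\bar D$ to the origin and follow $\partial D$ to the right. Until its first vertical tangent the boundary is the graph of a function $g$, with $D$ lying above it. This function is nonconstant and minimal at $0$, so $g'(0)=0$ and $g'$ takes a positive value. Define
\begin{gather*}
\ep_k=k^{-2a/3},\qquad r_k=2^{-k},\qquad h_k=\frac{r_k}{8m_k\ep_k},\qquad u_k=\min\{u\ge0:g'(u)=\ep_k\},\\
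o_k=(u_k,g(u_k)),\qquad B_k=o_k+[r_k,4r_k]\times[h_k/2,h_k].
\end{gather*}
The $u_k$ decrease, and $g'\le\ep_k$ on $[0,u_k]$. Write $\ep,r,h$ for $\ep_k,r_k,h_k$. Then $r=o(\ep)$, $\ep r=o(h)$ and $h/3\le h_{k+1}<h$. In particular,
\begin{equation}\label{slope}
\ep/2\le g'(u_k+z)\le2\ep,\qquad |z|\le4r,
\end{equation}
and $B_k\subset D$. The $k$-th stage has three consecutive parts.

\emph{Step (i): translation.} For a time $u_k-u_{k+1}$, take $\sigma=0$ and $b(t,x)=(1,g'(u_{k+1}+t))$. The point $o_{k+1}$ slides along the boundary to $o_k$. For $z\in B_{k+1}-o_{k+1}$ and $u\in[u_{k+1},u_k]$,
\[
g(u+z_1)-g(u)\le\ep z_1+Cz_1^2<z_2.
\]
So $B_{k+1}$ is translated without touching the boundary. If $X$ started in $B_{k+1}$, then $Z=X-o_k$ now lies in $[r/2,2r]\times[h/6,h)$.

\emph{Step (ii): noise.} Restart the clock. For a time $\ep$, take $b=0$, $\sigma^1=0$ and
\[
\sigma^2(s)=\Lambda h\,\phi\big((s-g(u_k))/h\big).
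\]
With $U=Z^2/h$ and $\dd J=h^{-1}n_2(X)\dd L$, $J_0=0$, the equation reads
\[
\dd Z^1=-hg'(X^1)\dd J,\qquad \dd U=\Lambda\phi(U)\dd W^2+\dd J.
\]
Let $S$ be the first time that $J=m$, and stop all processes at $S\wedge\ep$. Since $2\ep hm=r/4$, \eqref{slope} gives $r/4\le Z^1\le2r$. The height $g(X^1)-g(u_k)$ of the boundary therefore lies in $[\ep r/8,4\ep r]$. Putting $\ell=m\ep^2$, we see that $U\ge\ell$, and that $J$ grows only when $U\le32\ell<\frac12$. Moreover $U<1$, because $\phi$ is Lipschitz and $\phi(1)=0$.

By It\^o's formula, $(2-U)e^{J/2}$ is a supermartingale. Hence $\PP(S\le\ep)\le2e^{-m/2}$. Consider next
\[
V(u)=\sqrt{1-u}+\tfrac\ell2\log u,\qquad \ell\le u\le1.
\]
This function is nonincreasing, $0\le V\le\sqrt{1-u}$, and $V(\frac12)\ge\frac12$. Also
\[
\phi^2V''=-\tfrac14u^2\sqrt{1-u}-\tfrac\ell2(1-u)^2\le-\tfrac\ell8V,
\]
where the first term is used for $u\ge\frac12$ and the second for $u\le\frac12$. So $e^{\ell\Lambda^2t/16}V(U_t)$, stopped at $S$, is a supermartingale. Since $\ell\Lambda^2\ep=m$,
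\[
\PP(S>\ep,\ U_\ep<\tfrac12)\le2e^{-m/16}.
\]
Thus this part ends with $Z\in[r/4,2r]\times[h/2,h]$, outside an event of probability at most $4e^{-m/16}$.

\emph{Step (iii): shear.} For a time $2r/h=16m\ep$, take $\sigma=0$ and $b(x)=(x_2-g(u_k),0)$. Starting from the last rectangle, $Z^2$ stays constant and $Z^1$ increases by an amount in $[r,2r]$. The boundary is not touched, since its height is at most $8\ep r<h/2$. Hence $X$ ends in $B_k$.

The point $o_k$ is at rest in Steps (ii) and (iii), so {\bf(L3)} holds with $\delta_k=4e^{-m_k/16}$. Condition {\bf(L2)} is immediate. Finally,
\[
T_k\le u_k-u_{k+1}+17k^{-2a/3}(\log k)^2,
\]
which is summable because $a>\frac32$. This gives {\bf(L1)}. \qed

\bigskip
\noindent{\bf\emph{Proof of Lemma \ref{three}.}}

We may assume that $0\in\partial D$ and that $\nu=n(0)$ satisfies $\nu_1\nu_2\nu_3\ne0$. Let $P$ be the orthogonal projection onto $\nu^\perp$, and let $(e_i)$ be the standard basis. For $i=1,2$ put
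\[
\pi_i=|Pe_i|,\qquad v_i=Pe_i/\pi_i,\qquad y_i(x)=\ip x{v_i},\qquad\text{so that}\quad x_i=\pi_iy_i(x)+\nu_i\ip x\nu.
\]
The number $\theta=\ip{v_1}{v_2}=-\nu_1\nu_2/(\pi_1\pi_2)$ satisfies $0<|\theta|<1$, because $\nu_1^2+\nu_2^2<1$. Set $\beta=(1-\theta^2)/4$, $\lambda=\beta|\theta|/5$ and
\[
H_i=\{y\in\R^2:\ |y_i|\le2,\ \beta\le|y_{3-i}-\theta y_i|\le2\},\qquad i=1,2.
\]
The duration of stage $k$ is $T=T_k=m^3\Lambda^{-2}$, which is summable because $a>\frac12$.

\emph{Step (i): an equation on the tangent space.} Let
\[
f_1(s)=\Lambda\phi(|s|),\qquad f_2(s)=\Lambda m^{-2}\big(\min\{|s|/\lambda,\,4-|s|/\lambda\}\big)^+,
\]
and let $Y$ solve, with $Y_0\in\lambda H_1$,
\begin{equation}\label{flat}
\dd Y^1=f_1(Y^1)\dd W^1+\theta f_2(Y^2)\dd W^2,\qquad
\dd Y^2=\theta f_1(Y^1)\dd W^1+f_2(Y^2)\dd W^2.
\end{equation}
We claim that
\begin{equation}\label{amp}
\PP\big(\text{the closed ball of radius $\lambda$ about $Y_T$ lies in $H_2$}\big)\ge1-Ce^{-cm}.
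\end{equation}

The martingale $w=Y^2-\theta Y^1$ satisfies $\dd w=(1-\theta^2)f_2(Y^2)\dd W^2$, so its quadratic variation at time $T$ is at most $4/m$. Let $S$ be the first time that $|w-w_0|=\beta\lambda/2$. The exponential martingale inequality gives $\PP(S\le T)\le2e^{-cm}$. Before $S$ the following two statements hold.
\begin{itemize}
\item If $|Y^1|\le\beta\lambda/4$, then $\beta\lambda/4\le|Y^2|\le3\lambda$, and so $f_2(Y^2)\ge c\Lambda m^{-2}$.
\item If $|Y^1|\ge\frac12$, then $|Y^2|\ge|\theta|/2-3\lambda\ge4\lambda$, and so $f_2(Y^2)=0$.
\end{itemize}
The second one implies $|Y^1|<1$. Together they show that $\Gamma=f_1(Y^1)^2+\theta^2f_2(Y^2)^2$, the rate of the quadratic variation of $Y^1$, satisfies, with $s=Y^1$,
\[
\Gamma\ge c\Lambda^2(s^2+m^{-4})\quad\text{if }|s|\le\tfrac12,\qquad
\Gamma\ge c\Lambda^2(1-s^2)^2\quad\text{if }|s|\ge\tfrac12.
\]
Take
\[
V(s)=\sqrt{1-s^2}+\int_{|s|}^1\arctan(m^2u)\dd u,\qquad
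V''(s)=-(1-s^2)^{-3/2}-\frac{m^{-2}}{s^2+m^{-4}}.
\]
Since $\sqrt{1-s^2}\le V\le3\sqrt{1-s^2}$, we get $\frac12\Gamma V''\le-c\Lambda^2m^{-2}V$. Therefore
\[
\PP(S>T,\ |Y^1_T|<\tfrac12)\le Ce^{-cm}.
\]
If $S>T$ and $|Y_T^1|\ge\frac12$, then $|w_T|\le3\lambda$ and $Y^1_T-\theta Y^2_T=4\beta Y^1_T-\theta w_T$. Every $y$ with $|y-Y_T|\le\lambda$ then satisfies $|y_2|\le1+4\lambda$ and $2\beta-5\lambda\le|y_1-\theta y_2|\le1+5\lambda$. This proves \eqref{amp}.

\emph{Step (ii): definition of the stage.} Let $\xi(x)=\operatorname{dist}(x,\partial D)$, $r_k=\lambda^k$ and $o_k=0$. Let $i_k\in\{1,2\}$ have the parity of $k$, and put
\[
B_k=\{x\in\bar D:\ |x|\le Mr_k,\ \xi(x)\le r_k^{5/4},\ y(x)\in r_kH_{i_k}\},
\]
where $M$ is a large constant depending only on $\theta$. This compact set does not contain $0$. It is nonempty, because tangent vectors of length $O(r_k)$ lie within $O(r_k^2)$ of $\partial D$.

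Write $r=r_k$ and suppose that $i_{k+1}=1$; otherwise exchange the indices $1$ and $2$. On $[0,T]$ take
\[
b=-\sqrt r\,\nu,\qquad \sigma^i(s)=\frac r{\pi_i}f_i\Big(\frac s{\pi_ir}\Big)\quad(i=1,2),\qquad \sigma^i=0\quad(i\ge3).
\]
Conditions {\bf(L1)} and {\bf(L2)} hold, and the solution starting from $0$ is $X\equiv0$, $L_t=\sqrt r\,t$. It remains to consider $X_0\in B_{k+1}$.

\emph{Step (iii): the solution stays near the boundary.} Let $\zeta$ be the first time that $|X|\ge r^{7/8}$ or $\xi(X)\ge r^{5/4}$, and stop all processes at $T\wedge\zeta$. Near $0$ the function $\xi$ is smooth up to the boundary, and $\nabla\xi(0)=\nu$. Since $|\sigma^i|\le C\Lambda r$,
\begin{equation}\label{dist}
\dd\xi(X)=-\alpha\,\dd t+\dd\mathcal M+\dd L,\qquad \tfrac12\sqrt r\le\alpha\le2\sqrt r,\qquad \dd\langle\mathcal M\rangle\le C\Lambda^2r^2\dd t,
\end{equation}
with a martingale $\mathcal M$. The process $\psi=(\xi(X)-\frac12r^{5/4})^+$ starts at zero and vanishes when $L$ grows. The drift of $\psi^6$ is at most
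\[
-3\sqrt r\,\psi^5+C\Lambda^2r^2\psi^4\le C\Lambda^{10}r^8.
\]
So $\xi(X)$ reaches $r^{5/4}$ with probability at most $C\Lambda^{10}r^{1/2}$. Equation \eqref{dist} also gives $\E L_{T\wedge\zeta}^2\le Cr$. Now write
\[
PX_t=PX_0+I_t+\mathcal E_t,\qquad I_t=r\sum_{i=1}^2v_i\int_0^tf_i\Big(\frac{X^i}{\pi_ir}\Big)\dd W^i,\qquad \mathcal E_t=\int_0^tPn(X)\dd L.
\]
As $|Pn(x)|\le C|x|$ and $|\ip x\nu|\le\xi(x)+C|x|^2$, we have
\begin{equation}\label{err}
\E\sup|\mathcal E|^2\le Cr^{11/4},\qquad |\ip X\nu|\le Cr^{5/4},\qquad \E\sup|I|^2\le Cm^3r^2.
\end{equation}
Hence $|X|$ reaches $r^{7/8}$ with probability at most $Cm^3r^{1/4}$. Altogether, $\PP(\zeta\le T)\le r^{1/5}$.

\emph{Step (iv): comparison.} Let $Y$ solve \eqref{flat} with $Y_0=y(X_0)/r\in\lambda H_1$. By \eqref{err}, $X^i/(\pi_ir)$ differs from $y_i(X)/r$ by at most $Cr^{1/4}$. The $f_i$ are $C\Lambda$-Lipschitz and $\Lambda^2T=m^3$. So \eqref{err}, the It\^o isometry and Gronwall's inequality give
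\[
\E\big|y(X_{T\wedge\zeta})/r-Y_{T\wedge\zeta}\big|^2\le Cr^{1/2}e^{Cm^3}\le r^{1/4},
\]
where we used $m^3=o(k)$. Combining this with \eqref{amp} and Step (iii), we see that outside an event of probability at most $\delta_k=C(e^{-cm_k}+r_k^{1/5})$,
\[
\zeta>T,\qquad |\mathcal E_T|\le r,\qquad y(X_T)\in rH_2.
\]
In this case $I_T$ lies in the span of $v_1,v_2$ and $y(I_T)=y(X_T)-y(X_0)-y(\mathcal E_T)$. Hence $|I_T|\le C_\theta r$, with $C_\theta$ depending only on $\theta$. It follows that $|X_T|\le(M\lambda+C_\theta+2)r\le Mr$, provided $M\ge2C_\theta+4$. Thus $X_T\in B_k$, and {\bf(L3)} is proved. \qed

\section{Applications}

We return to the original condition of Yamada and Watanabe:
\begin{description}
\item[(H3)] $|\sigma^i(t,r)-\sigma^i(t,s)|\le K|r-s|^{1/2}$ for $t\ge0$, $r,s\in\R$ and $1\le i\le d$.
\end{description}
In the plane, solutions can separate only where the boundary is parallel to an axis. They can do so there even for a very simple time-homogeneous system.

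\begin{thm}\label{plane}
(1) Let $D\subset\R^2$ be a bounded smooth domain, and let $\Sigma=\{x\in\partial D:n_1(x)n_2(x)=0\}$. Assume {\bf(H1)} and {\bf(H3)}. If $X,Y$ are solutions with the same noise and initial value, and $\tau=\inf\{t:X_t\ne Y_t\}$, then $X_\tau\in\Sigma$ a.s.\ on $\{\tau<\infty\}$.\\
(2) In the disc $D=\{x_1^2+(x_2-1)^2<1\}$, the system
\[
\dd X^1=X^2\,\dd t+n_1(X)\dd L,\qquad \dd X^2=\sqrt{X^2}\,\dd W+n_2(X)\dd L,\qquad X_0=0,
\]
has both the zero solution and a solution with $X^1_t>0$ for all $t>0$.
\end{thm}

\begin{proof}
(1) If the assertion fails, we can choose $x_*\notin\Sigma$ in Step (i) of the proof of Theorem \ref{uni}. In Step (iii) we then have $p_0\le|p|\le2$ for some $p_0\in(0,1]$. Use the norm $N=|z_1|+|p||z_2|$, that is, $\kappa=0$ and $q=p^2$. Assertions (i), (ii) and (iv) of Lemma \ref{norm} hold with the fixed value $\eta=p_0$. For (iv), note that $F(s)=|p|\sgn s-p$ satisfies $(s-p)F(s)\ge0$ and $|F(s)|\le2|s-p|$.

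Formula \eqref{ito} used only $s_i^2\le C|Z^i|$, so it remains valid, now with $\partial_i^2N=0$. Consequently \eqref{logN} bounds $\E\log(1+N_S/\delta)$ uniformly in $\delta$. Hence $Z_S=0$ a.s., which gives \eqref{goal} and a contradiction.

(2) Here $n(x)=(-x_1,1-x_2)$. Let $B$ be a Brownian motion, and solve the Skorokhod problem in $D$ for the path $(s,B_s)$:
\[
\dd U=\dd s-U\dd\ell,\qquad \dd V=\dd B+(1-V)\dd\ell,\qquad U_0=V_0=0.
\]
Then $U_s=\int_0^se^{\ell_u-\ell_s}\dd u>0$ and $V_s\ge U_s^2/2>0$ for $s>0$. Let $\zeta=1\wedge\inf\{s:V_s\vee\ell_s\ge1\}>0$. For $s\le\zeta$ we have both $V_s\ge cs^2$ and $V_s\ge B_s-\min_{u\le s}B_u$. The last variable has the law of $|B_s|$, so
\[
\E\int_0^\zeta\frac{\dd s}{V_s}\le\int_0^1\E\frac1{|B_s|\vee cs^2}\dd s\le C\int_0^1\frac{\log(e/s)}{\sqrt s}\dd s<\infty.
\]
Therefore $s\mapsto\int_0^sV_u^{-1}\dd u$ is finite, strictly increasing and at least $s/2$. Denote its inverse by $t\mapsto\alpha_t$. By L\'evy's theorem, $W_t=\int_0^{\alpha_t}V^{-1/2}\dd B$ is a Brownian motion in the time-changed filtration. The pair $X_t=(U_{\alpha_t},V_{\alpha_t})$, $L_t=\ell_{\alpha_t}$ is the required solution.
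\end{proof}

For flat boundaries, the outcome depends only on the number of coordinates involved.

\begin{thm}
Let $D=\{x\in\R^d:\ip x\nu>0\}$ with $|\nu|=1$. Pathwise uniqueness holds for all coefficients satisfying {\bf(H1)} and {\bf(H3)} if and only if $\nu$ has at most two nonzero coordinates. For any other $\nu$, it holds for all coefficients satisfying {\bf(H1)} and {\bf(H2$_a$)} if and only if $a\le\frac12$.
\end{thm}

\begin{proof}
By Theorems \ref{uni}(1) and \ref{non}(2), only the case of at most two nonzero coordinates remains. Let $N(z)=\sum_iw_i|z_i|$, with $w_i=1/|\nu_i|$ if $\nu_i\ne0$ and $w_i=1$ otherwise. As in \eqref{ito}, It\^o's formula for $N(Z)$ has no second order term. When $X\in\partial D$ we have $\sum_i\nu_iZ^i\le0$. This sum has at most two nonzero terms, so
\[
\ip{\nabla N(Z)}\nu=\sum_i\sgn(\nu_iZ^i)\le0.
\]
Symmetrically, $-\ip{\nabla N(Z)}\nu\le0$ when $Y\in\partial D$. After localization, $\E N(Z_t)\le C\int_0^t\E N(Z_s)\dd s$, and hence $Z=0$.
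\end{proof}

Finally, the same construction shows that in the whole space the Lipschitz condition on the drift in \cite{YW} cannot be replaced by monotonicity.

\begin{thm}
Let $d\ge3$, and consider \eqref{eq} on $\R^d$ without the reflection term. Let $b$ range over the bounded Borel drifts that are continuous in space and satisfy $\ip{b(t,x)-b(t,y)}{x-y}\le0$. Pathwise uniqueness holds for all such $b$ and all bounded Borel $\sigma^i$ satisfying {\bf(H2$_a$)} if and only if $a\le\frac12$.
\end{thm}

\begin{proof}
For $a\le\frac12$, Steps (i) and (ii) of the proof of Theorem \ref{uni} apply without change. For $a>\frac12$, repeat the proof of Lemma \ref{three} with $\nu=d^{-1/2}(1,\dots,1)$, with $\R^d$ in place of $\bar D$, and with $\xi(x)=|\ip x\nu|$. In stage $k$ use the monotone drift
\[
b(x)=-\sqrt r\,\big[(-1)\vee(2r^{-5/4}\ip x\nu)\wedge1\big]\nu.
\]
The origin is a rest point and $Pb=0$, so $\mathcal E=0$. Where $\xi\ge\frac12r^{5/4}$, the drift of $\xi(X)$ is $-\sqrt r$, so the bound for $\psi^6$ is unchanged. The rest of Steps (iii) and (iv) applies as before. In the proof of Theorem \ref{non}, the passage to the limit used only that $b$ is bounded and continuous in space. It therefore yields two solutions from the origin with different laws.
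\end{proof}

\begin{thebibliography}{99}
\bibitem{BB08} R. F. Bass and K. Burdzy, On pathwise uniqueness for reflecting Brownian motion in $C^{1+\gamma}$ domains, Ann. Probab. 36 (2008), 2311--2331.
\bibitem{BB24} R. F. Bass and K. Burdzy, Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection, arXiv:2405.06144.
\bibitem{De} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan, C. R. Math. Acad. Sci. Paris 337 (2003), 249--252.
\bibitem{DI91} P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, Stochastics Stochastics Rep. 35 (1991), 31--62.
\bibitem{DI93} P. Dupuis and H. Ishii, SDEs with oblique reflection on nonsmooth domains, Ann. Probab. 21 (1993), 554--580.
\bibitem{FZ} S. Fang and T. Zhang, A study of a class of stochastic differential equations with non-Lipschitzian coefficients, Probab. Theory Related Fields 132 (2005), 356--390.
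\bibitem{Gi} I. V. Girsanov, An example of non-uniqueness of the solution of the stochastic equation of K. It\^o, Theory Probab. Appl. 7 (1962), 325--331.
\bibitem{HMY} M. Hino, K. Matsuura and M. Yonezawa, Pathwise uniqueness and non-explosion property of Skorohod SDEs with a class of non-Lipschitz coefficients and non-smooth domains, J. Theoret. Probab. 34 (2021), 2166--2191.
\bibitem{LG} J.-F. Le Gall, Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer, 1983, 15--31.
\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, Comm. Pure Appl. Math. 37 (1984), 511--537.
\bibitem{MOT} O. Menoukeu-Pamen, Y. Ouknine and L. Tangpi, Pathwise uniqueness of non-uniformly elliptic SDEs with rough coefficients, arXiv:1712.08237.
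\bibitem{Sa} Y. Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, Probab. Theory Related Fields 74 (1987), 455--477.
\bibitem{Sw} J. M. Swart, A 2-dimensional SDE whose solutions are not unique, Electron. Comm. Probab. 6 (2001), 67--71.
\bibitem{Ta} H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, Hiroshima Math. J. 9 (1979), 163--177.
\bibitem{WY} S. Watanabe and T. Yamada, On the uniqueness of solutions of stochastic differential equations II, J. Math. Kyoto Univ. 11 (1971), 553--563.
\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, J. Math. Kyoto Univ. 11 (1971), 155--167.
\end{thebibliography}

\end{document}
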